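# A short proof, with the sharp rate, of the asymptotics of physical vacuum boundaries in damped Euler flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Zeng proved that the vacuum boundary of a damped Euler flow near the Barenblatt solution converges to a translate of the Barenblatt boundary, in one dimension and in spherical symmetry. In her theorem the perturbation decays faster than every power of $1/\ln t$. We give one short proof for both geometries. Under the same hypotheses and in the same norm, it yields the optimal algebraic rate.

## 1. Setting and results

Consider
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma=-\rho u,\qquad\gamma>1,$$
for a gas of mass $M$ with a physical vacuum boundary. Either the dimension is $n=1$, or $n=3$ and the flow is spherically symmetric. Put
$$\alpha=\frac1{\gamma-1},\quad l=4+\lfloor\alpha\rfloor,\quad \kappa=\frac1{n\gamma-n+2}<\frac12,\quad \mu=1-\kappa,\quad \tau=1+t .$$
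Constants, including those implicit in $\lesssim$ and $\approx$, depend only on $\gamma$ and $M$.

The Barenblatt solution $(\bar\rho,\bar u)$ of mass $M$ has flow map $\bar\eta=\tau^\kappa x$ and initial density $\sigma^\alpha$, where
$$\sigma(x)=\frac{\kappa\,(L^2-x^2)}{2(\alpha+1)},\qquad\text{so that}\qquad(\sigma^{\alpha+1})'=-\kappa x\sigma^\alpha .$$
The radius $L$ is fixed by $M$. Let $I=(-L,L)$ if $n=1$. If $n=3$, let $I=(0,L)$, with $x$ the radial variable. In Lagrangian coordinates the density is $\rho(\eta,t)=\sigma^\alpha/J$, and the problem becomes
$$\sigma^\alpha(\eta_{tt}+\eta_t)+(\eta/x)^{n-1}\big(\sigma^{\alpha+1}J^{-\gamma}\big)_x=0,\qquad J=\eta_x(\eta/x)^{n-1},\tag{1}$$
with $\eta(0,t)=0$ if $n=3$. The vacuum boundary is at $\eta(\pm L,t)$ if $n=1$, and at radius $\eta(L,t)$ if $n=3$.

One exact solution of (1) is $\lambda(t)x$, where
$$\lambda''+\lambda'=\kappa\lambda^{1-1/\kappa},\qquad\lambda(0)=1,\quad\lambda'(0)=\kappa .$$
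Write $h=\lambda-\tau^\kappa$, $w=\eta-\lambda x$ and $w_j=\partial_t^jw$. Define
$$Df=\begin{cases}f_x,&n=1,\\ (f_x,\,f/x,\,f/x),&n=3,\end{cases}\qquad \langle f,g\rangle_s=\int_I\sigma^{\alpha+s}f\cdot g\;x^{n-1}dx,\qquad\|f\|_s^2=\langle f,f\rangle_s .$$
The energy of [2, 3, 4] is
$$\mathcal E=\mathcal E[w]=\sum_{j=0}^l\mathcal E_j+\sum_{i\ge1,\ i+j\le l}\mathcal E_{j,i},\qquad
\mathcal E_j=\tau^{2j}\big(\|w_j\|_0^2+\|Dw_j\|_1^2+\tau\|w_{j+1}\|_0^2\big),$$
where, with $\zeta_j=w_j/x$,
$$\mathcal E_{j,i}=\tau^{2j}\begin{cases}\|\partial_x^iw_j\|_{i-1}^2+\|\partial_x^{i+1}w_j\|_{i+1}^2,&n=1,\\ \|\partial_x^i\zeta_j\|_{i-1}^2+\|x\partial_x^{i+1}\zeta_j\|_{i+1}^2,&n=3.\end{cases}$$
For $n=3$ those papers write $\zeta_j^2+(x\partial_x\zeta_j)^2$ in place of $|Dw_j|^2$. The two expressions are pointwise comparable.

Finally, for initial data $(\rho_0,u_0)$, set
$$\vartheta_0=\frac1M\int\big(y+u_0(y)\big)\rho_0(y)\,dy\quad(n=1),\qquad\vartheta_0=0\quad(n=3).$$

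### Known results

Liu [1] constructed the affine solutions and showed that they approach the Barenblatt solution. Luo and Zeng [2] ($n=1$) and Zeng [3] ($n=3$) proved the following stability theorem.

**Theorem A** ([2, 3]). *The function $\lambda=\tau^\kappa+h$ satisfies*
$$0\le h\lesssim\tau^{-\mu}\ln\tau,\qquad|h'|\lesssim\tau^{-1-\mu}\ln\tau,\qquad|\lambda^{(k)}|\le C_k\tau^{\kappa-k}.\tag{A1}$$
*There is $\epsilon_0>0$ such that, if $\mathcal E(0)\le\epsilon_0^2$, then (1) has a unique global smooth solution, and*
$$\mathcal E(t)\lesssim\mathcal E(0),\tag{A2}$$
$$\mathcal E(t)\lesssim\sum_{j=0}^l\mathcal E_j(t),\tag{A3}$$
$$\sum_{j=0}^3\tau^j|w_j|+|Dw|+\sum_{j=1}^{l-2}\tau^j\sigma^{(j-1)/2}|Dw_j|\lesssim\mathcal E(t)^{1/2}.\tag{A4}$$

In each of [2] and [3], these four statements are contained in (2.13)–(2.14), Theorem 2.1, Proposition 3.1 and §3.4, respectively.

Theorem A gives neither decay of $\mathcal E$ nor convergence of the boundary. These are the main results of Zeng [4, Theorems 2.1, 2.2, 3.1, 3.2]. Starting from Theorem A, she proved for every $q>0$ that
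$$\mathcal E[w-\vartheta_0](t)\le C_q\,(1+\ln^q\tau)^{-1}\mathcal E(0).$$
She deduced (3)–(5) below with $C_q\big((1+\ln^q\tau)^{-1}\mathcal E(0)^{1/2}+\tau^{-\mu}\ln\tau\big)$ in place of $\omega$.

I know of no other proof and no better rate. Zeng's later paper [5] proves global stability without symmetry, but its bound on the displacement of the boundary grows like $\tau^\kappa$. For the porous medium equation itself, the spectrum that governs such rates was computed by Seis [6].

### The theorem

**Theorem 1.** *Let $n\in\{1,3\}$ and $\gamma>1$. There is $\epsilon_0>0$ such that, if $\mathcal E(0)\le\epsilon_0^2$, the global solution of Theorem A satisfies*
$$\mathcal E[w-\vartheta_0](t)\lesssim\tau^{-2\mu}\,\mathcal E(0)\qquad(t\ge0).\tag{2}$$
*The exponent $2\mu$ is optimal. Moreover, with $\omega(t)=\tau^{-\mu}\big(\mathcal E(0)^{1/2}+\ln\tau\big)$, we have on $\bar I\times[0,\infty)$*
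$$|\eta-\bar\eta-\vartheta_0|\lesssim\omega,\qquad|\partial_t^k\eta|\lesssim\tau^{\kappa-k}\quad(k=1,2,3),\tag{3}$$
$$|\rho(\eta,t)-\bar\rho(\bar\eta,t)|\lesssim\sigma^\alpha\tau^{-(n+1)\kappa}\,\omega,\tag{4}$$
$$|u(\eta,t)-\bar u(\bar\eta,t)|\lesssim|x|^{(n-1)/2}\,\tau^{-1}\omega.\tag{5}$$

At $|x|=L$, (3) gives the asymptotics of the vacuum boundary. Theorem 1 therefore contains all four theorems of [4], for every $q$.

### What is new

The proof in [4] treats the two geometries separately. It uses inductions on the power of the logarithm and on the number of time derivatives. For $n=1$ it also builds a full hierarchy of nonlinear energy estimates for spatial derivatives.

Here the equation is never differentiated in space, and no logarithmic weights occur. We measure potential energy by the stress rather than the strain, which gives one exact pair of identities for all orders and both geometries. At order zero, these identities and a Poincaré inequality give the sharp rate (§3). At higher orders they form a triangular system, which one weighted sum closes (§4).

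From the earlier work we use only Theorem A, every part of which is also an input of [4]. We use no lemma of [4]. Nor do we use the higher-order differential inequalities that [4] imports from Lemma 3.6 of [2] and of [3].

Several ingredients are borrowed. The center-of-mass equation is from [4], which also uses a non-sharp form of Lemma 2 for $n=3$. Taking velocity and stress as unknowns is the usual symmetrization of the $p$-system. The cross term in $F_k$ below is classical for damped waves; see [7] for a Wasserstein version. The proof of Lemma 2 adapts a well-known Cauchy–Schwarz proof of the Gaussian Poincaré inequality.

## 2. Two identities

Decrease $\epsilon_0$ so that $\epsilon_0\le1$ and, by (A2) and (A4), $|Dw|\le\frac12$. By (A2) and the bound $|\vartheta_0|\lesssim\mathcal E(0)^{1/2}$ noted below, (2) holds on any fixed time interval. So in §§3–4 we assume $t\ge T$, where $T=T(\gamma,M)$ is enlarged finitely many times.

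**Centering.** Let $n=1$, and let $c(t)=M^{-1}\int_I\sigma^\alpha w\,dx=M^{-1}\int_I\sigma^\alpha\eta\,dx$ be the center of mass. Integrating (1) gives $c''+c'=0$. Hence
$$c(t)=\vartheta_0-c'(0)e^{-t},\qquad|\vartheta_0|+|c'(0)|\lesssim\mathcal E(0)^{1/2},$$
and $\mathcal E[c-\vartheta_0]\lesssim e^{-t}\mathcal E(0)$. The function $\eta-c$ also solves (1). Its energy is no larger, because subtracting the mean does not increase $\|w_j\|_0$ and leaves spatial derivatives unchanged. It thus suffices to prove (2)–(5) for $\eta-c$. From now on, $\vartheta_0=0$, and $\int_I\sigma^\alpha w\,dx=0$ if $n=1$.

**The stress.** For $z\in(0,\infty)^n$ let $W(z)=\alpha(z_1\cdots z_n)^{1-\gamma}$. This function is homogeneous of degree $2-1/\kappa$. Its Hessian
$$\partial_i\partial_jW=(z_1\cdots z_n)^{1-\gamma}\,\frac{\delta_{ij}+\gamma-1}{z_iz_j}$$
is positive definite. With $\mathbf 1=(1,\dots,1)$, put
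$$Q=\nabla^2W(\mathbf 1),\qquad\Sigma(t,z)=\nabla W(\lambda\mathbf 1+z)-\nabla W(\lambda\mathbf 1),\qquad S_k=\partial_t^k\big[\Sigma(t,Dw)\big].$$
Multiply (1) by $x^{n-1}\phi$, integrate by parts, and subtract the same identity for $\lambda x$. After $k$ time derivatives we get
$$\langle w_{k+2}+w_{k+1},\phi\rangle_0+\langle S_k,D\phi\rangle_1=0\tag{6}$$
whenever $\|\phi\|_0+\|D\phi\|_1<\infty$. The boundary terms vanish, since such a $\phi$ is $O(\sigma^{-\alpha/2})$ near the vacuum and, for $n=3$, $O(x^{-1/2})$ near the origin.

Homogeneity and (A1) give, for $|z|\le\frac12$, $a\ge0$ and $b\ge1$,
$$|\partial_t^a\nabla_z^b\Sigma|\le C_{a,b}\,\tau^{-1-a-(b-1)\kappa},\qquad|\partial_t^a\Sigma|\le C_a\,\tau^{-1-a}|z|.\tag{7}$$
The second bound follows from the first because $\Sigma(t,0)=0$.

Let $B=\nabla_z\Sigma(t,Dw)=\tau^{-1}\nabla^2W(\tau^{-\kappa}D\eta)$. By (A1), (A4) and (7),
$$\tau B=Q+O(\tau^{-\kappa}),\qquad B^{-1}\approx\tau\,\mathrm{Id},\qquad|B_t|\lesssim\tau^{-2},\qquad|(B^{-1})_t|\lesssim1.\tag{8}$$
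Define remainders $G_k$ by
$$S_k=B\,Dw_k+G_k.\tag{9}$$

**The identities.** For $0\le k\le l$ set
$$H_k=\|w_{k+1}\|_0^2+\langle B^{-1}S_k,S_k\rangle_1,\qquad F_k=H_k+\langle w_k,w_{k+1}\rangle_0+\tfrac12\|w_k\|_0^2 .$$
By Young's inequality,
$$\tfrac14\|w_k\|_0^2\le F_k\le\|w_k\|_0^2+2H_k.\tag{10}$$
Take $\phi=w_{k+1}$ and then $\phi=w_k$ in (6), and substitute $Dw_j=B^{-1}(S_j-G_j)$. Since $\partial_tS_k=S_{k+1}$, this gives
$$H_k'=-2\|w_{k+1}\|_0^2+R_k,\qquad F_k'=-H_k+\langle B^{-1}G_k,S_k\rangle_1+R_k,\tag{11}$$
where
$$R_k=\big\langle2B^{-1}G_{k+1}+(B^{-1})_tS_k,\;S_k\big\rangle_1 .$$

*A note on regularity.* At $k=l$, (11) needs only local boundedness of $\mathcal E$. Indeed, mollify in $t$ both (6) and the equation $(B^{-1}S_l)_t=Dw_{l+1}+B^{-1}G_{l+1}+(B^{-1})_tS_l$. Lemma 3 below, which does not use (11), bounds $G_{l+1}$. The commutator with $B^{-1}$ vanishes in the limit by Friedrichs' lemma and (8). So (11) holds in distributions, and the resulting bounds pass from almost every $t$ to every $t$ by weak lower semicontinuity.

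## 3. Decay at order zero

**Lemma 2.** $\ \mu\|w\|_0^2\le\langle Q\,Dw,Dw\rangle_1$.

*Proof.* Let $d=\mathbf 1\cdot Dw=x^{1-n}(x^{n-1}w)_x$. Then
$$Q\,Dw\cdot Dw=|Dw|^2+(\gamma-1)d^2\ge\Big(\frac1n+\gamma-1\Big)d^2=\frac{\mu}{n\kappa}\,d^2 .$$
Let $f=w-w(0,t)$, so that $f=w$ if $n=3$. For $x>0$ we have $x^{n-1}f=\int_0^x d(s)\,s^{n-1}ds$. By Cauchy–Schwarz,
$$n\,x^{n-1}f^2\le x\int_0^x d(s)^2s^{n-1}ds .$$
Multiply by $\kappa\sigma^\alpha$, integrate over $(0,L)$, and use $\int_s^L\kappa x\sigma^\alpha dx=\sigma^{\alpha+1}(s)$. If $n=1$, do the same on $(-L,0)$. The result is $n\kappa\|f\|_0^2\le\|d\|_1^2$. Finally $\|w\|_0\le\|f\|_0$, because $w$ has mean zero when $n=1$. ∎

By (7) and Taylor's formula, $|G_0|\lesssim\tau^{-1-\kappa}|Dw|$. Also $G_1=(\partial_t\Sigma)(t,Dw)$, so $|G_1|\lesssim\tau^{-2}|Dw|$. With (8) and (9), it follows that
$$\tau\langle B^{-1}S_0,S_0\rangle_1=\big(1+O(\tau^{-\kappa})\big)\langle Q\,Dw,Dw\rangle_1,$$
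$$|\langle B^{-1}G_0,S_0\rangle_1|+|R_0|\lesssim\tau^{-1-\kappa}\|Dw\|_1^2\lesssim\tau^{-\kappa}H_0 .$$
The first line and Lemma 2 give $\mu\|w\|_0^2\le(1+C\tau^{-\kappa})\tau H_0$. In particular $|\langle w,w_1\rangle_0|\lesssim\tau^{1/2}H_0$. Using $\kappa<\frac12$ and (11), we obtain
$$F_0\le(1+C\tau^{-\kappa})\frac{\tau}{2\mu}H_0,\qquad F_0'\le-(1-C\tau^{-\kappa})H_0 .$$
Hence $F_0'\le(-2\mu\tau^{-1}+C\tau^{-1-\kappa})F_0$ for $t\ge T$. Since $\tau^{-1-\kappa}$ is integrable and $F_0(T)\lesssim\mathcal E(0)$,
$$\|w\|_0^2\le4F_0\lesssim\tau^{-2\mu}\mathcal E(0).\tag{12}$$

*Remark.* This already proves the boundary asymptotics of [4]. By (A2) and (A4), $|w|+|w_x|\lesssim\mathcal E(0)^{1/2}$. Interpolating this bound with (12) gives $|w|\lesssim\tau^{-2\mu/(\alpha+3)}\mathcal E(0)^{1/2}$ at $|x|=L$.

## 4. Decay of the full energy

Put $g_k=\tau^{2k+2}\|G_k\|_1^2$.

**Lemma 3.** *For $0\le k\le l+1$,*
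$$g_k\lesssim\sum_{j<k}\mathcal E_j+\tau^{-2\kappa}\mathcal E .$$

*Proof.* The case $k=0$ is the bound on $G_0$ above. For $k\ge1$, the chain rule writes $G_k$ as a linear combination of terms
$$(\partial_t^a\nabla_z^b\Sigma)\,[Dw_{j_1},\dots,Dw_{j_b}],\qquad a+j_1+\dots+j_b=k,\qquad k>j_1\ge\dots\ge j_b\ge1 .$$
Multiply such a term by $\tau^{k+1}$. If $b\le1$, then (7) bounds the product by $C\tau^j|Dw_j|$ for some $j<k$. This contributes at most $C\mathcal E_j$.

Let $b\ge2$. Then $j_2\le\lfloor(l+1)/2\rfloor\le l-2$, because $l\ge4$. So (A4) applies to every factor but the first, and by (7) the product is at most
$$C\tau^{-\kappa}\,\tau^j\sigma^{-m/2}|Dw_j|,\qquad j=j_1,\qquad m=\sum_{i\ge2}(j_i-1)\le l-j .$$
We also have $m\le l-3$. This is clear if $j\ge3$, and $m=0$ if $j=1$. If $j=2$, exactly $m+1$ of the indices equal $2$, so $m+1\le\lfloor(l+1)/2\rfloor\le l-2$. Consequently $\alpha+1-m\ge0$.

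It remains to show that $\tau^{2j}\|Dw_j\|_{1-m}^2\lesssim\mathcal E$. Where $|x|\le L/2$ we have $\sigma\approx1$, so $\mathcal E_j$ suffices. On $I'=I\cap\{|x|>L/2\}$ use Hardy's inequality
$$\int_{I'}\sigma^\beta f^2\le C_\beta\int_{I'}\sigma^{\beta+2}(f^2+f_x^2)\qquad(\beta>-1).$$
Applying it $m$ times gives
$$\int_{I'}\sigma^{\alpha+1-m}|Dw_j|^2\lesssim\sum_{i=0}^m\int_{I'}\sigma^{\alpha+1+m}|\partial_x^iDw_j|^2\lesssim\tau^{-2j}\Big(\mathcal E_j+\sum_{i=1}^m\mathcal E_{j,i}\Big).$$
All these terms occur in $\mathcal E$, since $m+j\le l$. ∎

Now interlace the two families of functionals:
$$y_{2k}=\tau^{2k}F_k,\qquad y_{2k+1}=\tau^{2k+1}H_k\quad(0\le k\le l),\qquad y_{2l+2}=0 .$$
All $y_i$ are nonnegative. By (8)–(10),
$$\mathcal E_k\lesssim y_{2k}+y_{2k+1}+g_k,\qquad y_{2k}+y_{2k+1}\lesssim\mathcal E_k+g_k .$$
Insert the first bound into Lemma 3 successively for $k=1,\dots,l+1$. Then use (A3), absorbing $\tau^{-2\kappa}\mathcal E$ for $t\ge T$. This yields
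$$g_k\lesssim\sum_{i<2k}y_i+\tau^{-2\kappa}\mathcal E\quad(0\le k\le l+1),\qquad\mathcal E\approx\sum_{i=0}^{2l+1}y_i.\tag{13}$$

By (8), $\tau^{2k+2}\|S_k\|_1^2\lesssim y_{2k+1}$. So the error terms in (11) satisfy
$$\tau^{2k+2}|R_k|\lesssim y_{2k+1}+g_{k+1}\lesssim\mathcal E,\qquad\tau^{2k+1}|\langle B^{-1}G_k,S_k\rangle_1|\le\tfrac12y_{2k+1}+Cg_k .$$
The identities (11) therefore give
$$\begin{aligned}\tau y_{2k}'+\tfrac12y_{2k+1}&\lesssim y_{2k}+g_k+\tau^{-1}\mathcal E,\\ \tau y_{2k+1}'+2\tau^{2k+2}\|w_{k+1}\|_0^2&\lesssim y_{2k+1}+g_{k+1}.\end{aligned}$$
Moreover $y_{2k+2}\le\tau^{2k+2}\|w_{k+1}\|_0^2+C\tau^{-1}\mathcal E$. This follows from (10) if $k<l$, and is trivial if $k=l$. In view of (13), we obtain the triangular system
$$\tau y_i'+\tfrac12y_{i+1}\le C_0(y_0+\dots+y_i)+C_0\tau^{-2\kappa}\mathcal E,\qquad0\le i\le2l+1.\tag{14}$$

Let $\delta=1/(4C_0+6)$ and $\Phi=\sum_i\delta^iy_i$. By (13), $\Phi\approx\mathcal E$. Multiplying (14) by $\delta^i$ and summing gives
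$$\tau\Phi'+(2C_0+3)(\Phi-y_0)\le2C_0\Phi+2C_0\tau^{-2\kappa}\mathcal E .$$
After enlarging $T$, the last term is at most $\Phi$. Since $y_0=F_0$, (12) now gives
$$\tau\Phi'+2\Phi\lesssim F_0\lesssim\tau^{-2\mu}\mathcal E(0),\qquad\text{that is,}\qquad(\tau^2\Phi)'\lesssim\tau^{1-2\mu}\mathcal E(0).$$
Integrate from $T$, using $\mu<1$ and $\Phi(T)\lesssim\mathcal E(0)$. We get $\mathcal E\approx\Phi\lesssim\tau^{-2\mu}\mathcal E(0)$, which is (2).

## 5. Pointwise bounds and optimality

By (2) and (A4),
$$\sum_{j=0}^3\tau^j|w_j|+|Dw|+\tau|Dw_1|\lesssim\tau^{-\mu}\mathcal E(0)^{1/2}.$$
We combine this with (A1).

- Estimate (3) follows from $\eta-\bar\eta=hx+w$ and $\partial_t^k\eta=\lambda^{(k)}x+w_k$.
- The difference in (4) is $\sigma^\alpha(J^{-1}-\tau^{-n\kappa})$. Here $J$ is the product of the components of $(\tau^\kappa+h)\mathbf 1+Dw$, each of which is at least $\tau^\kappa/2$. Hence $|J^{-1}-\tau^{-n\kappa}|\lesssim\tau^{-(n+1)\kappa}(h+|Dw|)$, and (4) follows.
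- The difference in (5) is $h'x+w_1$, and $|w_1|\le x|Dw_1|$ if $n=3$. This gives (5).

For optimality, take the exact solution $\eta=\lambda(t+s)x$ with $s>0$ small. It has $\vartheta_0=0$ and $\mathcal E(0)=O(s^2)$. By (A1), $\tau^\mu\lambda'\to\kappa$ as $t\to\infty$. Hence $\tau^\mu\|w\|_0\to s\kappa\|x\|_0>0$, and (2) fails with any larger exponent. This completes the proof of Theorem 1. ∎

## References

1. T.-P. Liu, *Compressible flow with damping and vacuum*, Japan J. Indust. Appl. Math. 13 (1996), 25–32.
2. T. Luo and H. Zeng, *Global existence of smooth solutions and convergence to Barenblatt solutions for the physical vacuum free boundary problem of compressible Euler equations with damping*, Comm. Pure Appl. Math. 69 (2016), 1354–1396; arXiv:1407.6111.
3. H. Zeng, *Global resolution of the physical vacuum singularity for three-dimensional isentropic inviscid flows with damping in spherically symmetric motions*, Arch. Ration. Mech. Anal. 226 (2017), 33–82; preprint version arXiv:1410.8471.
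4. H. Zeng, *Time-asymptotics of physical vacuum free boundaries for compressible inviscid flows with damping*, arXiv:2003.14072.
5. H. Zeng, *Global existence and asymptotic equivalence to Barenblatt-type solutions for the physical vacuum free boundary problem of damped compressible Euler equations in M-D*, arXiv:2511.03191.
6. C. Seis, *Long-time asymptotics for the porous medium equation: the spectrum of the linearized operator*, arXiv:1304.0834.
7. J. A. Carrillo, Y.-P. Choi and O. Tse, *Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces*, arXiv:1712.05923.
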